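\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\usepackage[left=2.5cm,top=3cm,right=3cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]%
   { \begin{trivlist}\item[\hskip \labelsep {\bfseries #1}] }%
   { \end{trivlist} }
\newcommand{\QED}{\hspace*{\fill}$\square$}

\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\IPC}{\lgc{IPC}}
\newcommand{\KC}{\lgc{KC}}
\newcommand{\KP}{\lgc{KP}}
\newcommand{\ND}{\lgc{ND}}
\newcommand{\Q}{\lgc{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fm}{F\!m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Canonical extension and Kripke completeness of predicate logics}
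\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an intermediate propositional logic $L$, let $\Q L$ be its least first order extension. If $L$ is canonical, then $\Q L$ is complete for set-valued functors on categories, but completeness for Kripke frames often fails. To our knowledge it was known for only four logics $L$. We prove that it holds for continuum many, among them the weak Kreisel--Putnam logic and Maksimova's logic $\ND$. This follows from an exact criterion for the canonical logics axiomatised by what we call \emph{top formulas}. Apart from the logic of weak excluded middle, such a logic $L$ has a Kripke complete extension $\Q L$ if and only if $L$ is determined by frames in which every point has two incompatible successors, and completeness is then strong. The proof builds a frame for $L$ out of the canonical extension of the Lindenbaum hyperdoctrine. It also gives a representation theorem for Heyting categories and continuum many extensions of $\lgc{S4}$ whose quantified versions are Kripke complete.
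\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}
In 1965, Kripke proved that intuitionistic predicate logic is complete for posets with expanding domains \cite{Kri}. In the propositional case, canonical extension carries this theorem over to a great many stronger logics: if the algebras of a logic $L$ are closed under canonical extension, then the prime filters of its Lindenbaum algebra form a frame for $L$ which refutes every non-theorem. Coumans \cite{Cou} lifted canonical extension to coherent and Heyting categories and related it to Makkai's topos of types \cite{Mak}, in order to make the technique available for predicate logics with additional axioms. A basic question is whether it can still deliver Kripke completeness there.

Write $\Q L$ for intuitionistic predicate logic with the axioms of an intermediate propositional logic $L$ added. For canonical $L$, Ghilardi showed that $\Q L$ is complete for set-valued functors on categories \cite{Ghi92}. Kripke semantics asks for a poset, however, and unravelling a category into a tree destroys the axioms of $L$. This obstacle is real. Kripke incomplete predicate logics were found by Ono \cite{Ono}, and in \cite{Ghi91} Ghilardi gave necessary conditions for completeness of $\Q L$ which exclude many familiar logics. On the positive side, $\Q L$ is Kripke complete when $L$ is classical logic, intuitionistic logic $\IPC$, the logic $\KC$ of weak excluded middle \cite{CoGh} or Dummett's logic $\lgc{LC}$ \cite{Cor}. More general theorems exist once further quantifier axioms are added, such as the constant domain axiom \cite{Shi}. But, as far as we know, no fifth logic $L$ with $\Q L$ Kripke complete has been found. For an account of the area, see \cite{GSS}.

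In this paper we show that there are continuum many such logics. We work with \emph{top formulas}, a class which contains the axioms of $\KC$, of the weak Kreisel--Putnam logic and of Maksimova's logic $\ND$ \cite{Maks}. After some preliminaries in Section~\ref{sec:prelim}, we introduce these formulas in Section~\ref{sec:top}. There we state the main result (Theorem~\ref{thm:main}), which determines exactly which canonical logics axiomatised by top formulas remain Kripke complete when quantifiers are added.

The positive half is proved in Section~\ref{sec:model}. As in \cite{CoGh}, a model is built step by step from prime theories. The new ingredient is a way of adding a point whose whole future is steered into prescribed, older parts of the frame. It is arranged so that we only ever have to amalgamate two theories over a common subtheory, which is possible in every Heyting hyperdoctrine. The converse half, in Section~\ref{sec:conv}, uses Ghilardi's method of functor countermodels.

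In Section~\ref{sec:appl} we apply the criterion. We obtain strong completeness of $\Q\ND$ and of continuum many weaker logics, a representation of Heyting categories by functors on posets, and a modal version. We also show that the restriction on the axioms cannot simply be dropped. We do not classify all intermediate logics $L$ for which $\Q L$ is Kripke complete, and that problem remains open.

\section{Canonical extension for predicate logics}
\label{sec:prelim}
We fix notation and collect the standard facts that we need. Background may be found in \cite{CZ, GSS}.

A \emph{frame} is a poset. For a point $w$ we write $\up w$ and $\dn w$ for the points above and below $w$, and $\max(w)$ for the set of maximal points above $w$. Two points are \emph{compatible} if they have a common upper bound. A frame is \emph{branching} if above every point there are two incompatible points. An \emph{$L$-frame} is a frame which validates the intermediate logic $L$. Intermediate logics are assumed to be consistent.

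The canonical extension $A^\delta$ of a Heyting algebra $A$ is the algebra of upsets of the frame of prime filters of $A$, ordered by inclusion. In this frame every point lies below a maximal one. A logic $L$ is \emph{canonical} if $A^\delta$ validates $L$ whenever $A$ does.

The calculus $\Q L$ is intuitionistic predicate logic together with all substitution instances of theorems of $L$. We allow function symbols and several, possibly empty, sorts, so derivations are made in context, as in D1.3 of \cite{Joh}. The \emph{traditional} calculus has one sort, only relation symbols, and the axiom $\exists x\,\top$. Propositional letters count as nullary relation symbols. Equality receives no special treatment: if it is wanted, its axioms are included in the theory under consideration. Kripke models have expanding domains. All Kripke models over a frame $W$ satisfy $\Q L$ if and only if $W$ is an $L$-frame.

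\begin{definition}
The logic $\Q L$ is \emph{Kripke complete} if every sentence not provable in the traditional calculus fails in a Kripke model with non-empty domains over an $L$-frame. It is \emph{strongly Kripke complete} if, in any signature, whenever a sentence $\phi$ is not derivable from a set of sentences $\Gamma$, some point of a Kripke model over an $L$-frame forces $\Gamma$ but not $\phi$.
\end{definition}

To show that a sentence is unprovable we use functors $U \colon \C \to \Set$ with non-empty values, as in \cite{Ghi91}. Formulas in $n$ variables are interpreted by subobjects of $U^n$. These are the upsets of the \emph{preorder of $n$-tuples}, whose elements are the pairs $(x,\vec d\,)$ with $\vec d \in U(x)^n$, and in which $(x,\vec d\,) \le (y,\vec e\,)$ if some arrow $x \to y$ sends $\vec d$ to $\vec e$. If these preorders validate $L$ for all $n \ge 0$, then the interpretation is sound for $\Q L$.

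Now fix $L$, a signature and an infinite cardinal $\kappa$ which is at least the size of the signature. For a set $C$ of new constants, let $\Fm(C)$ be the Heyting algebra of sentences with constants from $C$, modulo provable equivalence in $\Q L$. For finite $C$ these algebras are the fibres of the Lindenbaum hyperdoctrine. Let $X(C)$ be the frame of prime filters of $\Fm(C)$, which we view as sets of sentences and call \emph{prime theories}. Thus $\Fm(C)^\delta$ is the algebra of upsets of $X(C)$. As $\Fm(C)$ validates $L$,
\begin{equation}
\label{eq:can}
\text{if $L$ is canonical, then every $X(C)$ is an $L$-frame.}
\end{equation}
For $C_0 \subseteq C$ and $\Gamma \in X(C)$, we write $\Gamma|C_0 \in X(C_0)$ for the set of sentences in $\Gamma$ with new constants only from $C_0$. We call $\Gamma$ a \emph{Henkin theory} if $\exists x\,\phi(x) \in \Gamma$ implies $\phi(c) \in \Gamma$ for some $c \in C$.

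\begin{lemma}
\label{lem:henkin}
Let $|C| \le \kappa$ and $\Delta \in X(C)$. There are a set $N$ of at most $\kappa$ further constants and a Henkin theory $\Gamma \in X(C \cup N)$ with $\Gamma|C = \Delta$.
\end{lemma}

\begin{proof}
For each $\exists x\,\phi(x) \in \Delta$ take a new constant $c_\phi$. By existential elimination, a sentence over $C$ which is derivable from $\Delta$ and the sentences $\phi(c_\phi)$ belongs to $\Delta$. The sentences over $C$ outside $\Delta$ form an ideal. So the prime filter theorem gives a prime theory which contains all $\phi(c_\phi)$ and restricts to $\Delta$. Repeat this $\omega$ times and take the union.\QED
\end{proof}

The next lemma is a weak form of the Beck--Chevalley condition for the canonical extension \cite[Section~3]{Cou}, expressed in terms of prime filters. See \cite{GoMa} for this point of view.

\begin{lemma}
\label{lem:amalg}
Let $\Gamma_1 \in X(C_1)$, $\Gamma_2 \in X(C_2)$ and $C_0 = C_1 \cap C_2$. If some $m \in X(C_0)$ contains $\Gamma_1|C_0$ and $\Gamma_2|C_0$, then some member of $X(C_1 \cup C_2)$ contains $\Gamma_1$ and $\Gamma_2$.
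\end{lemma}

\begin{proof}
Otherwise $\bot$ is derivable from sentences $\gamma_1(\vec c\,) \in \Gamma_1$ and $\gamma_2(\vec d\,) \in \Gamma_2$, where $\vec c$ and $\vec d$ list the constants from $C_1 \setminus C_0$ and $C_2 \setminus C_0$ which occur in the derivation. As these lists are disjoint, $\bot$ is derivable over $C_0$ from $\exists \vec x\,\gamma_1(\vec x)$ and $\exists \vec y\,\gamma_2(\vec y)$. Both sentences belong to $m$, a contradiction.\QED
\end{proof}

\section{Top formulas}
\label{sec:top}
In this section we introduce the axioms to which our criterion applies, and describe their validity in terms of finite hypergraphs.

\begin{definition}
A \emph{top formula} is a propositional formula of the form
\begin{equation}
\label{eq:top}
\bigwedge_{j \in J}\Big(\neg\alpha_j \to \bigvee_{k \in K_j} \neg\beta_{jk}\Big) \;\to\; \bigvee_{i \in I} \neg\gamma_i,
\end{equation}
where the index sets are finite, possibly empty, and the $\alpha_j$, $\beta_{jk}$, $\gamma_i$ are arbitrary formulas.
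\end{definition}

The axiom $\neg p \vee \neg\neg p$ of $\KC$ is an example, with $J$ empty. So is the axiom
$$
(\neg p \to \neg q_1 \vee \ldots \vee \neg q_k) \to (\neg p \to \neg q_1) \vee \ldots \vee (\neg p \to \neg q_k)
$$
of the logic $\ND_k$, since $\neg p \to \neg q_i$ is equivalent to $\neg(\neg p \wedge q_i)$. The logic $\ND_2$ is the weak Kreisel--Putnam logic, and $\ND$ is the union of the $\ND_k$.

Over $\KC$ a top formula is equivalent to its double negation. By Glivenko's theorem, $\KC$ therefore proves every classically valid top formula. Hence
\begin{equation}
\label{eq:kc}
\text{the only logic which contains $\KC$ and is axiomatised by top formulas is $\KC$.}
\end{equation}

By a \emph{hypergraph} we mean a pair $H = (V,\E)$, where $V$ is a finite non-empty set of \emph{vertices} and $\E$ is a set of non-empty subsets of $V$, the \emph{edges}, which contains $V$ and all singletons. For an edge $e$, the restriction $H|e$ has vertex set $e$ and as edges those edges of $H$ which are contained in $e$. We write $F_H$ for the frame $(\E,\supseteq)$.

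A \emph{colouring} $c$ of a frame $W$ is a finite family $(U_a)_{a \in A}$ of pairwise disjoint upsets such that every point lies below a point of some $U_a$. Put $c(x) = \{a \mid \up x \cap U_a \neq \emptyset\}$. Each point $w$ then determines a hypergraph
$$
H_c(w) = \big(c(w),\, \{c(x) \mid x \ge w\}\big).
$$

\begin{definition}
\label{def:sat}
A hypergraph $H$ \emph{satisfies} the top formula \eqref{eq:top} if the following holds whenever each vertex is given a classical truth assignment. If every $\gamma_i$ is true at some vertex, then there are $j \in J$ and an edge $e$ such that $\alpha_j$ is false at all vertices of $e$ and every $\beta_{jk}$, for $k \in K_j$, is true at some vertex of $e$.
\end{definition}

\begin{lemma}
\label{lem:hyp}
Let $\phi$ be a top formula.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Suppose a surjection from the vertices of $H'$ onto those of $H$ sends edges to edges. If $H'$ satisfies $\phi$, then so does $H$.
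\item A frame $W$ validates $\phi$ iff $H_c(w)$ satisfies $\phi$ for all colourings $c$ and all $w \in W$.
\item The frame $F_H$ validates $\phi$ iff $H|e$ satisfies $\phi$ for every edge $e$.
\item If $W$ validates $\phi$, then so does every frame $F_{H_c(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pull the assignments back along the surjection and take the image of the edge found in $H'$.

For (ii), let $c$ be a colouring and let $s$ give each colour $a$ a classical assignment $s_a$ to the variables of $\phi$. Say that a valuation on $W$ \emph{agrees} with $(c,s)$ if the points of $U_a$ force $p$ when $s_a(p) = 1$ and force $\neg p$ when $s_a(p) = 0$. In that case the points of $U_a$ force exactly those formulas in these variables which are true under $s_a$. Hence a point $x$ forces $\neg\alpha$ iff $\alpha$ is false under $s_a$ for all $a \in c(x)$. It follows that $w$ forces the antecedent of $\phi$ but not its consequent iff $s$ violates the condition of Definition~\ref{def:sat} for $H_c(w)$. Every pair $(c,s)$ agrees with a valuation: make $p$ true on the union of the $U_a$ with $s_a(p) = 1$. Conversely, every valuation agrees with a pair $(c,s)$: take the classical assignments as colours, and let $U_a$ consist of the points which decide the variables as $a$ does. This proves (ii).

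The maximal points of $F_H$ are the singletons. If each gets its own colour, the hypergraph at $e$ is $H|e$. For any other colouring, the hypergraph at $e$ is an image of $H|e$. So (iii) follows from (i) and (ii).

For (iv), let $H = H_c(w)$ and $e = c(x)$, where $x \ge w$. Then $H|e$ has the same vertices as $H_c(x)$ and contains all its edges. Now apply (ii), (i) and (iii).\QED
\end{proof}

\begin{definition}
Let $H = (V,\E)$ be a hypergraph and $\pi \colon V' \to V$ a surjection of finite sets. The \emph{blow-up} of $H$ along $\pi$ is the hypergraph
$$
\pi^* H = \big(V',\, \{e \subseteq V' \mid \pi[e] \in \E\}\big).
$$
A logic $L$ \emph{admits blow-ups} if $F_{\pi^*H}$ is an $L$-frame whenever $F_H$ is.
\end{definition}

We can now state our main result.

\begin{theorem}
\label{thm:main}
Let $L \neq \KC$ be a canonical intermediate logic which is axiomatised by top formulas. The following are equivalent.
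\begin{enumerate}
\item $\Q L$ is strongly Kripke complete;
\item $\Q L$ is Kripke complete;
\item $L$ is the logic of its branching frames;
\item $L$ admits blow-ups.
\end{enumerate}
\end{theorem}

The excluded logic is a true exception: $\Q\KC$ is Kripke complete \cite{CoGh}, although $\KC$ has no non-empty branching frames. The proof of the theorem occupies the next two sections.

\section{Kripke models from the canonical extension}
\label{sec:model}
In this section we show that condition 4 of Theorem~\ref{thm:main} implies condition 1. We first construct a Kripke model, for an arbitrary logic $L$, in which the pattern of maximal points of each frame $X(C_w)$ can be reproduced at will. We then use canonicity to prove that the underlying frame validates $L$.

\begin{proposition}
\label{prop:model}
Let $\Delta_0 \in X(\emptyset)$. There are a frame $W$ with least point $w_0$ and, for $w \in W$, sets of constants $C_w$ of size at most $\kappa$ and Henkin theories $\Gamma_w \in X(C_w)$, such that $C_w$ and $\Gamma_w$ increase with $w$, $\Gamma_{w_0}|\emptyset = \Delta_0$, and the following hold.
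\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item There is a Kripke model over $W$, whose domain at $w$ consists of the closed terms over $C_w$, in which $w$ forces exactly the sentences of $\Gamma_w$.
\item If $w \le v$ and $m \in X(C_w)$ is maximal with $\Gamma_v|C_w \subseteq m$, then $\Gamma_u|C_w = m$ for some $u \ge v$.
\item Let $t \in X(C_w)$ with $\Gamma_w \subseteq t$, and let $G \subseteq \up w$ be a set of at most $2^\kappa$ points such that
\begin{equation}
\label{eq:guide}
\{\,\Gamma_u|C_w \mid u \in G\,\} = \max(t).
\end{equation}
Then there is a point $x \ge w$ such that $x$ is compatible with every member of $G$, and every $y \ge x$ is compatible with some member of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Points are created by the four operations below. Each operation specifies a prime theory $\Delta$ and at most two previously created points, the \emph{parents} of the new point. The theory of the new point is obtained from $\Delta$ by Lemma~\ref{lem:henkin}. The order on $W$ is generated by putting each point above its parents. Thus $\dn v$ is finite, and does not change after $v$ has been created. Constants introduced in creating one point are never introduced for another. So $C_v$ is the disjoint union of the sets of constants introduced at the points of $\dn v$. Finally, every point is declared either \emph{free} or \emph{bound} to a pair $(w,G)$.

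\begin{description}
\item[Start.] Create $w_0$ from $\Delta_0$, without parents. It is free.
\item[Step.] Given a point $v$ and a prime theory $\Delta \supseteq \Gamma_v$, over $C_v$ or over $C_v$ and one new constant, create a point from $\Delta$ with parent $v$. It is free if $v$ is free, and otherwise it is bound to the same pair as $v$.
\item[Bind.] Given $w$, $t$ and $G$ as in (c), where all members of $G$ are free, create a point from $t$ with parent $w$. It is bound to $(w,G)$.
\item[Release.] Given a point $y$ bound to $(w,G)$ and $u \in G$ with $\Gamma_y|C_w \subseteq \Gamma_u|C_w$, create a point with parents $y$ and $u$ from a prime theory over $C_y \cup C_u$ which contains $\Gamma_y \cup \Gamma_u$. It is free.
\end{description}

We have to check that the theory required by Release exists. A point $y$ bound to $(w,G)$ arises by finitely many Steps from a point $x$ created by Bind. Writing $[x,y]$ for the chain formed by these points, we have
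\begin{equation}
\label{eq:down}
\dn y = \dn w \cup [x,y].
\end{equation}
All points of $[x,y]$ were created after $u$, so none of them lies below $u$. As $w \le u$, it follows that $\dn y \cap \dn u = \dn w$, and hence $C_y \cap C_u = C_w$. Lemma~\ref{lem:amalg} now applies, with $m = \Gamma_u|C_w$.

We build $W$ in $(2^\kappa)^+$ stages. At stage $0$ we apply Start. At each later stage we apply the other operations once to all data formed from points of earlier stages, up to the choice of the new constants. An operation involves at most $2^\kappa$ points and $(2^\kappa)^+$ is regular. So the resulting set $W$ is closed under the operations.

For (a), interpret closed terms by themselves and let $w$ force the atomic sentences of $\Gamma_w$. The claim follows by the usual induction. Disjunction and existential quantification are handled by primeness and the Henkin property. If $\phi \to \psi \notin \Gamma_v$, some prime theory contains $\Gamma_v$ and $\phi$ but not $\psi$. If $\forall x\,\phi(x) \notin \Gamma_v$, some prime theory with a new constant $c$ contains $\Gamma_v$ but not $\phi(c)$. In both cases Step provides the required point.

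For (b), Lemma~\ref{lem:amalg} gives $\Delta \in X(C_v)$ containing $\Gamma_v$ and $m$. Let $u$ be obtained from $v$ and $\Delta$ by Step. Then $\Gamma_u|C_w \supseteq m$, and equality holds as $m$ is maximal.

For (c) we make two observations.

\emph{Every point lies below a free point.} Let $y$ be bound to $(w,G)$, and let $t$ be the theory used in the corresponding application of Bind. Then $\Gamma_y|C_w$ contains $t$, so it is contained in a member of $\max(t)$. By \eqref{eq:guide}, this member is $\Gamma_u|C_w$ for some $u \in G$. Release applies to $y$ and $u$.

\emph{If $x$ was created by Bind from $(w,t,G)$, then every free point $z \ge x$ lies above a member of $G$.} We use induction on the stage of $z$. As $x$ is not free, $x$ lies below a parent of $z$. If $z$ was created by Step, its parent is free and the induction hypothesis applies. Otherwise $z$ was created by Release, from a point $y$ bound to some $(w',G')$ and a point $u' \in G'$. Since $u'$ is free, the induction hypothesis applies if $x \le u'$. Suppose that $x \not\le u'$. Then $x \le y$, and $x \not\le w'$ because $w' \le u'$. By \eqref{eq:down}, $x$ lies on the chain $[x',y]$ leading to $y$. The only point of this chain created by Bind is $x'$. Hence $x = x'$ and $G = G'$, so that $z \ge u' \in G$.

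Now let $w$, $t$ and $G$ be as in (c). Replace each member of $G$ by a free point above it. This preserves \eqref{eq:guide}, as the theories $\Gamma_u|C_w$ are maximal, and it suffices to prove the conclusion for the new set. Let $x$ be created by Bind from these data. For $u \in G$ we have $\Gamma_x|C_w = t \subseteq \Gamma_u|C_w$, so Release gives a point above $x$ and $u$. Any $y \ge x$ lies below a free point, and that point lies above a member of $G$.\QED
\end{proof}

The frame $W$ does not depend on any colouring, and a colouring of $W$ need not be definable in the model. Canonicity is what allows us to handle all colourings nonetheless.

\begin{proposition}
\label{prop:valid}
If $L$ is canonical, is axiomatised by top formulas and admits blow-ups, then the frame $W$ of Proposition~\ref{prop:model} is an $L$-frame. Hence $\Q L$ is strongly Kripke complete.
\end{proposition}

\begin{proof}
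Let $c = (U_a)_{a \in A}$ be a colouring of $W$ and $w \in W$. By Lemma~\ref{lem:hyp}(ii), it suffices to show that $H_c(w)$ satisfies the axioms of $L$.

Let $Y$ be the subframe $\up\Gamma_w$ of $X(C_w)$. It is an $L$-frame by \eqref{eq:can}. For a maximal point $m$ of $Y$, put
$$
R(m) = \{\,a \in A \mid \Gamma_u|C_w = m \text{ for some } u \in U_a \cap \up w\,\}.
$$
By (b), there is $u \ge w$ with $\Gamma_u|C_w = m$. This equation persists when $u$ moves up, so $R(m)$ is non-empty. Moreover, each $a \in c(w)$ belongs to some $R(m)$: apply (b) to a point $v \in U_a \cap \up w$. Thus $c(w)$ is the union of the sets $R(m)$.

Colour each maximal point $m$ of $Y$ with the set $R(m)$. This is a colouring of $Y$. Its hypergraph $H$ at $\Gamma_w$ has the sets $R(m)$ as vertices, and its edges are
$$
\{R(m) \mid m \in \max(t)\}, \qquad t \in Y.
$$
By Lemma~\ref{lem:hyp}(iv), $F_H$ is an $L$-frame. Let
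$$
V' = \{(S,a) \mid S \text{ is a vertex of } H \text{ and } a \in S\}, \qquad \pi(S,a) = S, \qquad \rho(S,a) = a.
$$
Then $\pi$ maps $V'$ onto the vertices of $H$, and $\rho$ maps $V'$ onto $c(w)$. As $L$ admits blow-ups, $\pi^*H$ satisfies the axioms of $L$, by Lemma~\ref{lem:hyp}(iii). In view of Lemma~\ref{lem:hyp}(i), it remains to show that $\rho$ sends edges of $\pi^*H$ to edges of $H_c(w)$.

Let $e$ be an edge of $\pi^*H$, and choose $t \in Y$ with $\pi[e] = \{R(m) \mid m \in \max(t)\}$. For each $m \in \max(t)$ and each $a$ with $(R(m),a) \in e$, choose a point $u \in U_a \cap \up w$ with $\Gamma_u|C_w = m$. Let $G$ be the set of chosen points. It has at most $2^\kappa$ elements and satisfies \eqref{eq:guide}, and the colours of its members are exactly the elements of $\rho[e]$. Take $x$ as in (c). Since $x$ is compatible with every member of $G$, we have $\rho[e] \subseteq c(x)$. Conversely, if $y \ge x$ lies in $U_a$, then $y$ is compatible with a member of $G$. That member also lies in $U_a$, as the colours are disjoint upsets, so $a \in \rho[e]$. Hence $\rho[e] = c(x)$, as required.

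For the last claim, suppose that $\phi$ is not derivable from $\Gamma$. Choose $\Delta_0 \in X(\emptyset)$ containing $\Gamma$ but not $\phi$, and apply (a) at $w_0$.\QED
\end{proof}

\section{Branching frames}
\label{sec:conv}
We now prove the remaining implications of Theorem~\ref{thm:main}. The first of them needs no assumption on the shape of the axioms. Its proof follows the method of \cite{Ghi91}. By the \emph{fork} we mean the three-point frame with a root and two maximal points.

\begin{proposition}
\label{prop:branch}
Let $L$ be a canonical logic which does not contain $\KC$. If $\Q L$ is Kripke complete, then $L$ is the logic of its branching frames.
\end{proposition}

\begin{proof}
Let $X$ be the frame of prime filters of the free $L$-algebra on countably many generators. It validates exactly the theorems of $L$. As it refutes $\neg p \vee \neg\neg p$, some point $x$ has at least two maximal successors. Split $\max(x)$ into two non-empty classes and send each $y \ge x$ to the set of classes which meet $\max(y)$. This is a p-morphism from $\up x$ onto the fork. So the fork is an $L$-frame.

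Let $M$ be the monoid of those three self-maps of $\{0,+,-\}$ which fix $+$ and $-$. We turn $X$ into a category $\C$. There is one arrow $x \to y$ for $x < y$. The endomorphisms of a maximal point are the elements of $M$. There are no other arrows apart from identities. Define $U \colon \C \to \Set$ by $U(x) = \{0,+,-\}$ for maximal $x$, with the given action of $M$, and $U(x) = \{+\}$ otherwise. Arrows between distinct objects act as inclusions.

Consider the cone above $(x,\vec d\,)$ in the preorder of $n$-tuples. If $x$ is not maximal, it is a copy of $\up x$. If $x$ is maximal, it is the fork when $0$ occurs in $\vec d$, and a single point otherwise. So $U$ is sound for $\Q L$. Let the unary predicate $P$ hold of $+$ only. Then $\neg P(y) \vee \neg\neg P(y)$ fails for $y = 0$ at every maximal point, so that
$$
B := \neg\forall y\,\big(\neg P(y) \vee \neg\neg P(y)\big)
$$
holds at every object.

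Now let $\theta$ be a propositional formula which is not in $L$. The preorder of $0$-tuples is $X$, which refutes $\theta$. Hence $B \to \theta$ is not provable in $\Q L$. By completeness, some point $w$ of a Kripke model over an $L$-frame forces $B$ but not $\theta$. If any two successors of a point $v \ge w$ were compatible, then $v$ would force $\forall y\,(\neg P(y) \vee \neg\neg P(y))$, which $B$ forbids. So $\up w$ is a branching $L$-frame which refutes $\theta$.\QED
\end{proof}

\begin{proposition}
\label{prop:blow}
If $L$ is axiomatised by top formulas and is the logic of its branching frames, then $L$ admits blow-ups.
\end{proposition}

\begin{proof}
Let $H = (V,\E)$ be such that $F_H$ is an $L$-frame, and let $\pi \colon V' \to V$ be surjective. The restriction of $\pi^*H$ to an edge $e$ is a blow-up of $H|\pi[e]$, and $F_{H|\pi[e]}$ is a cone in $F_H$. By Lemma~\ref{lem:hyp}(iii), it is therefore enough to prove, for all such $H$ and $\pi$, that $\pi^*H$ satisfies the axioms of $L$.

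Take variables $p_v$, for $v \in V$, and let $\theta$ be the formula
$$
\Big(\neg\neg\bigvee_{v \in V} p_v \;\wedge \bigwedge_{v \neq v'} \neg(p_v \wedge p_{v'}) \;\wedge \bigwedge_{\emptyset \neq S \subseteq V,\; S \notin \E}\big(\neg\neg\bigvee_{v \in S} p_v \to \bigvee_{v \in S}\neg p_v\big)\Big) \to \bigvee_{v \in V}\neg p_v .
$$
It fails at the root of $F_H$ if $p_v$ is made true at the point $\{v\}$ only. So $\theta \notin L$, and there is a branching $L$-frame with a valuation under which the root $w$ forces the antecedent of $\theta$ but not its consequent. Let $U_v$ be the truth set of $p_v$. By the first two conjuncts, these sets form a colouring $c$. We have $c(w) = V$ and, by the third conjunct, $c(x) \in \E$ for all $x$.

As the frame is branching, each $U_v$ contains pairwise incompatible points $u_a$, for $a \in \pi^{-1}(v)$. Put $U'_a = \up u_a$ for all but one $a \in \pi^{-1}(v)$. For the remaining $a$, let $U'_a$ consist of the points of $U_v$ which are incompatible with $u_b$ for all $b \in \pi^{-1}(v) \setminus \{a\}$. This gives a colouring $c'$ with $c'(w) = V'$ and $\pi[c'(x)] = c(x)$ for all $x$. So $H_{c'}(w)$ has the same vertices as $\pi^*H$, and all its edges are edges of $\pi^*H$. The claim follows from parts (ii) and (i) of Lemma~\ref{lem:hyp}.\QED
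\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition 1 clearly implies condition 2. By \eqref{eq:kc}, $L$ does not contain $\KC$, so 2 implies 3 by Proposition~\ref{prop:branch}. Proposition~\ref{prop:blow} shows that 3 implies 4, and Proposition~\ref{prop:valid} that 4 implies 1.\QED
\end{proof}

\section{Applications of the criterion}
\label{sec:appl}
In Section~\ref{sec:many} we exhibit the new Kripke complete logics. Section~\ref{sec:cat} contains the consequences for Heyting categories and for modal logic, and in Section~\ref{sec:kp} we mark a limit of the criterion.

\subsection{Continuum many Kripke complete logics}
\label{sec:many}
For a non-empty family $\A$ of non-empty subsets of $\{1,\ldots,r\}$, consider the top formula
$$
\chi_\A := \bigwedge_{S \in \A}\Big(\neg\neg\bigvee_{i \in S} p_i \to \bigvee_{i \in S}\neg p_i\Big) \to \bigvee_{i=1}^r \neg p_i .
$$

\begin{lemma}
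\label{lem:chi}
Let $W$ be a frame in which every point lies below a maximal point. Then $W$ validates $\chi_\A$ iff the following condition holds.
\begin{itemize}
\item[$(*)$] For all $w \in W$ and all, not necessarily distinct, $m_1,\ldots,m_r \in \max(w)$, there are $S \in \A$ and $x \ge w$ with $\max(x) = \{m_i \mid i \in S\}$.
\end{itemize}
The frame of prime filters of any Heyting algebra validating $\chi_\A$ satisfies $(*)$.
\end{lemma}

\begin{proof}
If $W$ validates $\chi_\A$, make $p_i$ true at $m_i$ only. Then $w$ refutes the consequent, so it refutes a conjunct of the antecedent, and a point witnessing this is as required in $(*)$. Conversely, assume $(*)$ and suppose that $w$ refutes the consequent under some valuation. Choose $m_i \in \max(w)$ forcing $p_i$. The point $x$ given by $(*)$ shows that $w$ refutes the antecedent.

Now let $w$ be a prime filter of an algebra validating $\chi_\A$, and let $m_1,\ldots,m_r \supseteq w$ be maximal filters. For $\vec a \in m_1 \times \ldots \times m_r$ and $S \in \A$, let $Z_S(\vec a)$ be the set of prime filters $x \supseteq w$ which contain $\neg\neg\bigvee_{i \in S} a_i$ but no $\neg a_i$ with $i \in S$. This set is closed in the compact Priestley topology, and it shrinks as the $a_i$ decrease. As $\bigvee_i \neg a_i \notin w$, for every $\vec a$ some $Z_S(\vec a)$ is non-empty. The tuples $\vec a$ are downward directed and $\A$ is finite, so a single $S$ works for all $\vec a$. By compactness, some $x$ lies in $Z_S(\vec a)$ for all $\vec a$.

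For $i \in S$, the filter $x$ contains no negation of an element of $m_i$, so $x \subseteq m_i$. Suppose that a maximal filter $m \supseteq x$ differs from all $m_i$ with $i \in S$. Then there are $a_i \in m_i$ with $\neg a_i \in m$, for $i \in S$. This contradicts $\neg\neg\bigvee_{i \in S} a_i \in x$. Hence $\max(x) = \{m_i \mid i \in S\}$.\QED
\end{proof}

\begin{theorem}
\label{thm:many}
If $L$ is axiomatised by any set of formulas of the form $\chi_\A$, then $L$ is canonical and admits blow-ups, and $\Q L$ is strongly Kripke complete. There are $2^{\aleph_0}$ such logics. They include $\ND$ and all $\ND_k$.
\end{theorem}

\begin{proof}
The logic $L$ is canonical by Lemma~\ref{lem:chi}. For $H = (V,\E)$, the same lemma shows that $F_H$ validates $\chi_\A$ iff
\begin{equation}
\label{eq:chiH}
\text{for all $v_1,\ldots,v_r \in V$ there is $S \in \A$ with $\{v_i \mid i \in S\} \in \E$.}
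\end{equation}
This property passes from $H$ to $\pi^*H$: given vertices of $\pi^*H$, apply it to their images under $\pi$. So $L$ admits blow-ups, and Proposition~\ref{prop:valid} applies.

The logic $\ND_k$ is axiomatised by $\chi_\A$ for $r = k$ and $\A = \{\{1,\ldots,k\}\}$. Indeed, substituting $\neg\bigvee_i p_i$ for $p$ and $p_i$ for $q_i$ in the axiom of $\ND_k$ gives $\chi_\A$, since $\neg\neg\bigvee_j p_j \to \neg p_i$ is equivalent to $\neg p_i$. Conversely, substitute $\neg p \wedge q_i$ for $p_i$ in $\chi_\A$. The antecedent of the result follows from $\neg p \to \bigvee_i \neg q_i$, and its consequent is equivalent to $\bigvee_i(\neg p \to \neg q_i)$.

To count the logics we use graphs of large girth and chromatic number, a familiar device in this area, see e.g.\ \cite{GHV}. Let $G$ be a finite simple graph with at least three vertices and at least one edge. Write $\chi_G$ for $\chi_\A$, where $\A$ is the edge set of $G$. Let $H_G$ be the hypergraph on the vertices of $G$ whose edges are the whole vertex set, the singletons and the \emph{non-adjacent} pairs. By \eqref{eq:chiH}, $F_{H_G}$ validates $\chi_{G'}$ iff there is no graph homomorphism $G' \to G$.

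By Erd\H{o}s's theorem \cite{Erd}, there are graphs $G_0, G_1, \ldots$ such that $G_0$ is a triangle and both the girth and the chromatic number of $G_{n+1}$ exceed the number of vertices of $G_n$. Let $n < k$. There is no homomorphism $G_k \to G_n$, because of the chromatic number. There is none $G_n \to G_k$, as its image would be a forest while $G_n$ is not bipartite. So $F_{H_{G_n}}$ refutes $\chi_{G_n}$ and validates $\chi_{G_k}$ for all $k \neq n$. Hence different sets of formulas $\chi_{G_n}$ axiomatise different logics.\QED
\end{proof}

\subsection{Heyting categories and modal logics}
\label{sec:cat}
A Heyting functor is \emph{conservative} if it reflects the order on subobjects. Strong completeness for many-sorted theories translates into a representation theorem.

\begin{corollary}
Let $L$ satisfy the hypotheses of Proposition~\ref{prop:valid}, and let $\C$ be a small Heyting category all of whose subobject lattices validate $L$. Then there are an $L$-frame $W$ and a conservative Heyting functor $\C \to \Set^W$.
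\end{corollary}

\begin{proof}
Let $T$ be the set of sentences of the internal language of $\C$, with equality, which are true in $\C$. By the assumption on subobjects, $T$ is closed under derivability in $\Q L$. Let $U \not\le V$ be subobjects of an object of $\C$. By strong completeness, there is a Kripke model of $T$ over an $L$-frame $W_{U,V}$ which refutes $\forall x\,(U(x) \to V(x))$. Dividing each domain by the interpretation of equality gives a model of $T$ in $\Set^{W_{U,V}}$. This model is a Heyting functor on $\C$, and it does not make $U \le V$ true. Let $W$ be the disjoint union of the frames $W_{U,V}$.\QED
\end{proof}

For an intermediate logic $L$, let $\tau L$ be the extension of $\lgc{S4}$ by the G\"odel translations of the theorems of $L$. The map $L \mapsto \tau L$ is injective, and a poset validates $\tau L$ iff it validates $L$ \cite{CZ}. Let $\Q\tau L$ be the traditional quantified version of $\tau L$, without the Barcan formula.

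\begin{theorem}
If $L$ satisfies the hypotheses of Proposition~\ref{prop:valid}, then every $\Q\tau L$-consistent set of sentences is true at a point of a Kripke model with expanding domains over a frame for $\tau L$. In particular, continuum many normal extensions of $\lgc{S4}$ have a strongly Kripke complete quantified version.
\end{theorem}

\begin{proof}
We adapt Section~\ref{sec:model}. Let $\Fm(C)$ now be the Heyting algebra of sentences $\Box\phi$ over $C$, modulo $\Q\tau L$, and let $X(C)$ be its frame of prime filters. This algebra validates $L$, so \eqref{eq:can} still holds. For a maximal consistent set $\Gamma$ over $C$, let $\Gamma^\Box \in X(C)$ be the set of its members of the form $\Box\phi$. Every member of $X(C)$ arises in this way. Lemma~\ref{lem:amalg} remains valid, with the same proof, because $\exists\vec x\,\Box\gamma$ is provably equivalent to $\Box\exists\vec x\,\Box\gamma$.

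Each $\Gamma_w$ is now a maximal consistent Henkin set, obtained from the theory specified by the operation by the classical Henkin construction. Throughout, $\Gamma_v|C_w$ is replaced by $\Gamma_v^\Box|C_w$, and an inclusion $\Gamma_w \subseteq t$ by $\Gamma_w^\Box \subseteq t$. Start uses a maximal consistent extension of the given set. Step uses any maximal consistent $\Delta$ over $C_v$ with $\Gamma_v^\Box \subseteq \Delta$. Bind uses a maximal consistent $\Delta$ over $C_w$ with $\Delta^\Box = t$. Release uses a maximal consistent set containing $\Gamma_y^\Box \cup \Gamma_u^\Box$. Then $w \le v$ implies $\Gamma_w^\Box \subseteq \Gamma_v$.

In the truth lemma (a), both quantifiers are handled by the Henkin property. If $\Box\phi \notin \Gamma_v$, then $\Gamma_v^\Box \cup \{\neg\phi\}$ is consistent and Step applies. The proofs of (b), (c) and Proposition~\ref{prop:valid} are unchanged, with $Y = \up\Gamma_w^\Box$. So $W$ is an $L$-frame, and hence validates $\tau L$. The last statement follows from Theorem~\ref{thm:many}.\QED
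\end{proof}

\subsection{The Kreisel--Putnam logic}
\label{sec:kp}
The Kreisel--Putnam logic $\KP$ contains $\ND$. It is axiomatised by
$$
(\neg p \to q \vee r) \to (\neg p \to q) \vee (\neg p \to r),
$$
which is not a top formula. It is canonical and has the finite model property, and its frames are those with the following property \cite{Gab, CZ}: for all $u, u' \ge w$ there is $x \ge w$ with $x \le u$ and $x \le u'$, such that every $y \ge x$ is compatible with $u$ or with $u'$. We call such a point $x$ a \emph{Kreisel--Putnam point} for $u$ and $u'$ above $w$. Unlike the point in Proposition~\ref{prop:model}(c), it has to lie below the given points. The next proposition shows that this difference matters, and that condition 3 of Theorem~\ref{thm:main} does not imply condition 2 for arbitrary canonical logics. The incompleteness argument is again in the style of \cite{Ghi91}, and we claim no priority for it.

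\begin{proposition}
The logic $\KP$ is the logic of its branching frames, but $\Q\KP$ is not Kripke complete.
\end{proposition}

\begin{proof}
Let $F$ be a finite $\KP$-frame. Consider the pairs $(f,S)$, where $f \in F$ and $S$ is a clopen subset of $\max(f) \times 2^\omega$ which projects onto $\max(f)$. Put $(f,S) \le (g,T)$ if $f \le g$ and $S \supseteq T$. Two pairs are compatible iff their second components meet. So this frame is branching, and the first projection is a p-morphism onto $F$. If $h$ is a Kreisel--Putnam point for $g$ and $g'$ above $f$, then $(h, T \cup T')$ is one for $(g,T)$ and $(g',T')$ above $(f,S)$. By the finite model property, the first claim follows.

For the second claim, let $A$ be the conjunction of the three sentences
\begin{gather*}
a \vee a' \to \neg s, \qquad\quad (a \to b) \vee (a' \to b) \to \neg s \vee \neg\neg s,\\
\neg s \to \exists y\,\big((a \to b \vee P(y)) \wedge (a' \to b \vee \neg P(y))\big).
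\end{gather*}
We show that $A \to \neg s \vee \neg\neg s$ holds in all Kripke models over $\KP$-frames. Suppose that $w$ forces $A$ but not $\neg s \vee \neg\neg s$. Then some $v \ge w$ forces $s$, and some $u \ge w$ forces $a$ but not $b$. Note that $u$ forces $\neg s$. A Kreisel--Putnam point $x$ for $u$ and $v$ above $w$ does not force $\neg s \vee \neg\neg s$. So some $u' \ge x$ forces $a'$ but not $b$. As $u'$ forces $\neg s$, it is incompatible with $v$, and hence compatible with $u$. A Kreisel--Putnam point for $u$ and $u'$ above $w$ forces $\neg s$, so its domain contains a witness $d$ for the existential sentence. Then $u$ forces $P(d)$ and $u'$ forces $\neg P(d)$, which contradicts their compatibility.

It remains to refute the sentence in a sound functor model. Let $\C$ be the free category on the arrows
$$
0 \to 1, \quad 1 \to 2, \quad 1 \to 2', \quad 2 \to 3, \quad 2' \to 3, \quad 0 \to 4.
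$$
Put $U(0) = U(4) = \{*\}$, $U(1) = \{*,d\}$, $U(2) = \{*,+\}$, $U(2') = \{*,-\}$ and $U(3) = \{*,+,-\}$. The element $d$ is sent to $+$ in $U(2)$ and to $-$ in $U(2')$, and all other elements are sent to themselves. Each cone in a preorder of $n$-tuples is either a cone of the six-point poset generated by the displayed arrows, or consists of a root below two disjoint two-point chains. All of these are $\KP$-frames. Let $s$ hold at $4$, $a$ at $2$ and $3$, $a'$ at $2'$ and $3$, and $b$ at $3$, and let $P$ hold of $+$ only. Then $A$ holds at $0$, with $d$ as the witness at $1$, while $\neg s \vee \neg\neg s$ fails at $0$.\QED
\end{proof}

Two questions are left for future work. One is whether canonicity is needed in Theorem~\ref{thm:main}. The other is which further condition on a canonical logic with arbitrary axioms has to be added to the necessary condition of Proposition~\ref{prop:branch} to characterise Kripke completeness of $\Q L$.

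\end{document}
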